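\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
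\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\EEnd}{\mathcal{E}nd}

\title[Finite quotients of moduli spaces of Higgs bundles]{Symplectic resolutions of finite quotients of moduli spaces of Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abuaf and Carini showed that the moduli space of rank two and degree zero Higgs bundles on a hyperelliptic curve of genus three acquires a symplectic resolution after dividing by an involution. We prove that the same happens in rank three on every curve of genus two, which gives holomorphic symplectic manifolds of dimension 16 and 20. We then determine, for every curve of genus at least two and in every rank and degree, all finite groups of symplectic automorphisms of the moduli spaces of $\SL(r,\CC)$ and $\GL(r,\CC)$-Higgs bundles whose quotient admits a symplectic resolution.
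\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and fix $r\geq 2$. We write $\M_C(r,d)$ for the moduli space of semistable Higgs bundles $(E,\phi)$ of rank $r$ and degree $d$, and $\M_C(r,\xi)$ for the subvariety where $\det E\cong\xi\in\Pic^d(C)$ and $\tr\phi=0$. Both are holomorphic symplectic varieties, and they are singular exactly when $\gcd(r,d)>1$.

If $C$ has a hyperelliptic involution $\sigma$, then
\begin{equation}\label{iota}
\iota\colon (E,\phi)\mapsto(\sigma^*E^*,-\sigma^*\phi^t)
\end{equation}
is a symplectic involution of $\M_C(r,0)$ and of $\M_C(r,\OO_C)$. Abuaf and Carini \cite{AC} proved that for $(g,r)=(3,2)$ the two quotients by $\iota$ have symplectic resolutions, although the moduli spaces themselves have none. Our first result is a rank three instance of this phenomenon:

\begin{thmx}\label{thmA}
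Let $C$ be any smooth curve of genus two. The quotients of $\M_C(3,0)$ and $\M_C(3,\OO_C)$ by $\iota$ are holomorphic symplectic varieties of dimension $20$ and $16$. Each admits a symplectic resolution, obtained by blowing up a symbolic power of the ideal of its reduced singular locus.
\end{thmx}

We then find all finite symplectic quotients with a symplectic resolution. Two families of groups appear for $(g,r)=(2,2)$. If $\beta$ is a bielliptic involution of $C$, let $\Gamma_\beta\cong(\ZZ/2)^3$ be the group of automorphisms of $\M_C(2,\OO_C)$ generated by $\beta^*$ and by tensoring with the $\beta$-invariant $2$-torsion line bundles. If $d$ is odd, the moduli space of stable bundles with determinant $\xi$ is an intersection of two diagonal quadrics in $\PP^5$. The six changes of sign of one coordinate extend to symplectic involutions $s_1,\dots,s_6$ of $\M_C(2,\xi)$.

\begin{thmx}\label{thmB}
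Let $g,r\geq2$ and $\xi\in\Pic^d(C)$, normalised so that $\xi=\OO_C$ when $r\mid d$. Let $\Gamma$ be any finite group of symplectic automorphisms of $\M_C(r,\xi)$. Then $\M_C(r,\xi)/\Gamma$ admits a symplectic resolution if and only if one of the following holds:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\Gamma$ is trivial, and either $\gcd(r,d)=1$ or $(g,r)=(2,2)$.
\item $(g,r)=(3,2)$, $C$ is hyperelliptic, $\xi=\OO_C$ and $\Gamma=\langle\iota\rangle$.
\item $(g,r)=(2,3)$, $\xi=\OO_C$ and $\Gamma=\langle\iota\rangle$.
\item $(g,r)=(2,2)$, $\xi=\OO_C$ and $\Gamma=\Gamma_\beta$ for a bielliptic involution $\beta$.
\item $(g,r)=(2,2)$, $d$ is odd, and $\Gamma$ is generated by one, two or all six of the $s_i$.
\end{enumerate}
\end{thmx}

The corresponding classification of groups acting on $\M_C(r,d)$ is Theorem \ref{GL-criterion}. It has the following consequence:

\begin{thmx}\label{thmC}
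A singular moduli space $\M_C(r,d)$ has a finite symplectic quotient admitting a symplectic resolution if and only if $r\mid d$ and either $g=2$ and $r\in\{2,3\}$, or $(g,r)=(3,2)$ and $C$ is hyperelliptic.
\end{thmx}

\subsection*{Crepant resolutions and automorphisms of moduli spaces}
For trivial $\Gamma$ and degree zero, Theorem \ref{thmB} goes back to \cite{KY,Tir,BS2}, following \cite{KLS}; see \cite{Shu,Nam} for other structure groups. The resolution in case (ii) is that of \cite{AC}, which rests on a local model of Kaledin and Lehn \cite{KL}. The largest group in case (v) is an analogue for Higgs bundles of the group $(\ZZ/2)^5$ in Floccari's hyper-Kummer construction \cite{Flo}.

For $g\geq3$ the automorphisms of the moduli spaces of bundles and of Higgs bundles were found by Kouvidakis--Pantev \cite{KP} and Baraglia \cite{Bar}. Genus two is essential here, so we prove what we need directly. The idea of recovering the curve from the Hitchin discriminant is taken from \cite{HR,BGM}.

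\subsection*{The local model in rank three}
The worst singularity in Theorem \ref{thmA} is the quotient of a $16$-dimensional Hamiltonian reduction by matrix transposition. In the physics literature, Bennett et al.\ \cite{BHK} identify this reduction with a double cover of the Slodowy slice between the nilpotent orbits $2A_2+2A_1$ and $D_4(a_1)+A_2$ of $E_8$. Since the latter orbit is even, this predicts our local result, Theorem \ref{local-resolution}. We neither use nor prove that identification. Instead we show that a singular terminalisation would contain a point fixed by $\SP(4,\CC)$. After a deformation, the Poisson bracket would have rank at least $20$ at such a point, which is impossible in dimension $16$.

\subsection*{Compact analogues}
Carini \cite{Car} studies quotients of Beauville--Mukai systems by the analogue of $\iota$, and shows that their terminalisations are singular. He also reports a forthcoming compact $20$-dimensional example of Lin and Yamagishi. We have not seen that work, and it may overlap with the local Theorem \ref{local-resolution}.

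\subsection*{Outline}
Section \ref{sec-varieties} collects what we need on symplectic varieties and their finite quotients. In Section \ref{sec-local} we resolve the local model. In Section \ref{sec-Higgs} we relate it to Higgs bundles and compute the dimensions of some fixed loci. In Section \ref{sec-reflections} we classify the symplectic automorphisms that fix a subvariety of codimension two. The main results are proved in Section \ref{sec-proofs}.

\subsection*{Notation and conventions}
Varieties are complex and quasi-projective, and automorphisms are algebraic. As in \cite{AC}, resolutions are projective, and a resolution of a symplectic variety is symplectic if and only if it is crepant. We put $J\coloneqq\Pic^0(C)$. For a four-dimensional symplectic vector space $V$, we write $\Lambda(V)$ for its Lagrangian Grassmannian and $\mathcal N_{\leq2}(V)\subseteq\mathfrak{sp}(V)$ for the cone of elements of square zero.

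\section{Holomorphic symplectic varieties and finite quotients}\label{sec-varieties}

\subsection{Leaves and terminalisations}
Let $X$ be a holomorphic symplectic variety in the sense of \cite{Bea}. Its quotients by finite groups of symplectic automorphisms are again symplectic varieties \cite[Prop.~2.4]{Bea}. We use the following facts.
\begin{enumerate}[label={\upshape(S\arabic*)}]
\item\label{S1} $X$ has finitely many symplectic leaves, and $X^{\rm sing}$ is a union of leaves. The completed local rings of $X$ at two points of a leaf are isomorphic. The normalisation of the closure of a leaf is a symplectic variety \cite[Thms.~2.3, 2.5]{Kal}.
\item\label{S2} The centre of a crepant exceptional divisor over $X$ has codimension two. Indeed, the two-form has corank one at a general point of the divisor, and there it is pulled back from the centre \cite[Lemma~2.9]{Kal}. So $X$ is terminal if $X^{\rm sing}$ has codimension at least four.
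\item\label{S3} $X$ has a $\QQ$-factorial terminalisation \cite[Cor.~1.4.3]{BCHM}. If one of these is smooth, then all are \cite[Cor.~31]{Nam08}. If $X$ is itself $\QQ$-factorial and terminal, every crepant projective birational morphism from a normal variety to $X$ is an isomorphism.
\end{enumerate}

\begin{thm}[Poisson deformations, {\cite[Thm.~5.5]{Nam11}}]\label{namikawa}
Let $Z$ be an affine symplectic cone whose form has weight two, and let $\tilde Z\to Z$ be a $\QQ$-factorial terminalisation. It is the central fibre of a $\CC^*$-equivariant projective morphism $\tilde{\mathcal Z}\to\mathcal Z$ of flat Poisson families over $\Spec\CC[\lambda]$, where $\lambda$ has weight two, such that $\mathcal Z$ is an affine cone, $\tilde{\mathcal Z}$ is a locally trivial deformation of $\tilde Z$, and $\tilde{\mathcal Z}_\lambda\cong\mathcal Z_\lambda$ for $\lambda\neq0$.
\end{thm}

This is the restriction of Namikawa's universal family to a general line in its base $H^2(\tilde Z^{\rm reg},\CC)$.

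\subsection{The symbolic blow-up}
Let $\mathcal I$ be the ideal of the reduced singular locus of $X$, and $\mathcal I^{(k)}$ its symbolic powers.

\begin{defn}[Good points]
Where $\bigoplus_k\mathcal I^{(k)}$ is finitely generated, we call its relative $\Proj$ the \emph{symbolic blow-up} of $X$. It is the blow-up of $\mathcal I^{(k)}$ for sufficiently divisible $k$. A point of $X$ is \emph{good} if, over a neighbourhood of it, the symbolic blow-up exists and is a crepant resolution.
\end{defn}

\begin{rmk}[Goodness is local]\label{good-local}
Symbolic powers commute with \'etale base change. By Artin approximation \cite[Cor.~2.6]{Art}, goodness therefore depends only on the completed local ring. By \ref{S1}, the good points form an open union of leaves. This is the method of \cite[\S5]{AC} for passing from a local model to the whole variety.
\end{rmk}

\begin{lem}[Terminalisation with one divisor]\label{one-divisor}
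Assume that $X$ is $\QQ$-factorial and that $X^{\rm sing}$ is irreducible of codimension two, with transverse singularity $A_1$ at its general point. Then the symbolic blow-up exists and is the unique $\QQ$-factorial terminalisation of $X$. It has a single exceptional prime divisor $E$, and $-E$ is relatively ample.
\end{lem}

\begin{proof}
Let $f$ be a $\QQ$-factorial terminalisation. By \ref{S2}, its only exceptional prime divisor is the divisor $E$ resolving the $A_1$ singularities. So $f_*\OO(-kE)=\mathcal I^{(k)}$. If $H$ is $f$-ample, then $H-f^*f_*H$ is a multiple of $E$, and a negative one by the negativity lemma. Thus $-E$ is $f$-ample, and $f$ is the relative $\Proj$ of $\bigoplus_k\mathcal I^{(k)}$.
\end{proof}

\subsection{Reflections}
A symplectic automorphism of finite order is a \emph{reflection} if its fixed locus has a component of codimension two. It is a \emph{reflection at $x$} if such a component contains $x$. The next lemma is the global form of a theorem of Verbitsky on linear actions \cite{Ver}.

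\begin{lem}[Stabilisers are generated by reflections]\label{stabilisers}
Let $\Gamma$ be a finite group of symplectic automorphisms of $X$. If $X/\Gamma$ has a symplectic resolution, then every stabiliser $\Gamma_x$ is generated by reflections at $x$.
\end{lem}

\begin{proof}
The map $X/\Gamma_x\to X/\Gamma$ is \'etale at the image of $x$. After shrinking $X$, we may therefore assume that $\Gamma=\Gamma_x$ and that every reflection is a reflection at $x$. Let $\Gamma_0$ be the normal subgroup they generate. No non-trivial element fixes a divisor, so $X/\Gamma_0\to X/\Gamma$ is \'etale outside a closed subset of codimension at least three. By \ref{S2}, the preimage of this subset in a symplectic resolution $R$ has codimension at least two. The cover thus extends to an \'etale cover of $R$. Since $X/\Gamma$ has canonical singularities, $\pi_1(R)=\pi_1(X/\Gamma)$ by \cite[Thm.~1.1]{Tak}, so $X/\Gamma_0\to X/\Gamma$ is \'etale everywhere. It has only one point over the image of $x$, hence $\Gamma_0=\Gamma$.
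\end{proof}

\begin{ex}[Commuting involutions]\label{commuting}
Suppose that $x$ is a smooth point and that $\Gamma_x$ is generated by commuting reflections at $x$ of order two. Their $(-1)$-eigenplanes in $T_xX$ are mutually orthogonal. So the quotient is locally a product of $A_1$ surface singularities and a smooth factor, and the image of $x$ is good.
\end{ex}

\section{The rank three local model and its resolution}\label{sec-local}

Let $\g=\mathfrak{sl}(3,\CC)$, and let $V$ be a symplectic vector space with a symplectic basis $e_1,\dots,e_4$, where $\langle e_1,e_3\rangle=\langle e_2,e_4\rangle=1$. Put $\epsilon_{ab}=\langle e_a,e_b\rangle$. We view a linear map $x\colon V\to\g$, $v\mapsto x_v$, as a quadruple of matrices $x_a=x_{e_a}$. The space $\Hom(V,\g)$ is symplectic, with
\[
\{\tr(Ax_v),\tr(Bx_w)\}=\langle v,w\rangle\tr(AB)\qquad(A,B\in\g).
\]
The moment map for conjugation is $\mu(x)=[x_1,x_3]+[x_2,x_4]=\sum\epsilon_{ab}x_ax_b$. In this section $\iota$ denotes transposition of the four matrices, and $G\coloneqq\PGL(3,\CC)\rtimes\langle\iota\rangle$. Set
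\[
X\coloneqq\mu^{-1}(0)/\!/\PGL(3,\CC),\qquad Z\coloneqq X/\langle\iota\rangle=\mu^{-1}(0)/\!/G.
\]
Up to a factor $\CC^4$, the cone $X$ is a quiver variety. So $X$ and $Z$ are symplectic varieties of dimension $16$ \cite[Thm.~1.2]{BS}, with a form of weight two and an action of $\SP(V)$. Points of $X$ are conjugacy classes of semisimple quadruples, and simple quadruples give smooth points. We will show that every point of $Z$ is good (Theorem \ref{local-resolution}).

\subsection{Singularities of the quotient}
Let $\mathfrak h\subseteq\g$ be the diagonal matrices, and let $Z_{\rm diag}\subseteq Z$ be the image of $\Hom(V,\mathfrak h)$.

\begin{lem}[Singularities of $Z$]\label{sing-Z}
The fixed locus $X^\iota$ is irreducible of dimension $14$ and contains $X^{\rm sing}$. The variety $Z$ satisfies the hypotheses of Lemma \ref{one-divisor}, and every point outside $Z_{\rm diag}$ is good.
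\end{lem}

\begin{proof}
For $\QQ$-factoriality we argue as in \cite{KLS}. A critical point of $\mu$ is a quadruple centralised by some $[A]\in\PP(\g)$. The centraliser of $A$ has dimension two, except on a four-dimensional subset of $\PP(\g)$, where it has dimension four. The critical locus thus has dimension at most $\max(7+8,4+16)=20$. So $\mu^{-1}(0)$ is a $24$-dimensional complete intersection cone which is regular in codimension three, and it is factorial by Grothendieck's theorem. As $\PGL(3,\CC)$ has no characters, $X$ is factorial and $Z$ is $\QQ$-factorial.

Let $\mathfrak p\subseteq\g$ be the symmetric matrices. A simple quadruple conjugate to its transpose is self-adjoint for a non-degenerate bilinear form. By Schur's lemma the form is symmetric or skew, and it is symmetric because three is odd. So the quadruple is conjugate into $\mathfrak p$.

The same holds for every non-simple semisimple quadruple in $\mu^{-1}(0)$. To see this, consider the traceless part $V\to\mathfrak{sl}_2$ of a simple block of size two. The bracket identifies $\Lambda^2\mathfrak{sl}_2$ with $\mathfrak{sl}_2$, so $\mu=0$ says that the dual map has isotropic image. The image in $\mathfrak{sl}_2$ therefore has dimension at most two. By simplicity it is a plane which is not a Borel subalgebra, so it is conjugate to the plane of symmetric matrices.

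It follows that $X^\iota$ contains $X^{\rm sing}$ and is the image of $\mathcal S=\mu^{-1}(0)\cap\mathfrak p^4$. This is cut out of $\CC^{20}$ by three equations. Its fibre over $(x_1,x_2)\in\mathfrak p^2$ is a vector space of dimension $7+k$, where $k\leq3$ is the dimension of the centraliser of the pair in $\mathfrak{so}_3$. A non-zero element of $\mathfrak{so}_3$ has a one-dimensional kernel on $\mathfrak p\cong\Sym^4\CC^2$, so the pairs with $k>0$ form a set of dimension at most four. Hence $\mathcal S$ is irreducible of dimension $17$. Its general point is simple, and the fibre of $\mathcal S\to X$ through such a point is a free $\mathrm{SO}(3)$-orbit. So $\dim X^\iota=14$. At a simple fixed point, $Z$ is therefore locally $\CC^{14}\times\CC^2/\pm1$.

It remains to treat a symmetric quadruple $x$ with simple blocks of sizes one and two. Its stabiliser in $G$ is $\CC^*\rtimes\langle\iota\rangle\cong\mathrm O(2)$. By the symplectic slice theorem \cite[\S3]{HSS}, the germ of $Z$ at $x$ is that of the Hamiltonian reduction of $(\g x)^\perp/\g x$ by $\mathrm O(2)$. On this space the weights $0,1,-1$ of $\CC^*$ have multiplicities $10,4,4$. The weight zero part parametrises the nearby non-simple points, so $\iota$ acts trivially on it. The slice is thus $\CC^{10}\oplus(\CC^2\otimes V_1)$ with $V_1$ symplectic of dimension four, and its reduction is $\CC^{10}\times\mathcal N_{\leq2}(V_1)$ \cite{KrP}. The cone $\mathcal N_{\leq2}(V_1)$ satisfies the hypotheses of Lemma \ref{one-divisor} and has the symplectic resolution $T^*\Lambda(V_1)$ \cite[\S2]{AC}. So $x$ is good.
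\end{proof}

From now on $\tilde Z\to Z$ is the symbolic blow-up and $E$ is its exceptional divisor. The action of $\SP(V)\times\CC^*$ lifts to $\tilde Z$.

\subsection{A cotangent chart}
Let $\GL(2)\subseteq\SP(V)$ be the subgroup preserving the Lagrangian planes $V'=\CC e_1\oplus\CC e_2$ and $V''=\CC e_3\oplus\CC e_4$. Its centre acts on $V$ with weights $\pm1$.

\begin{prop}[A smooth fixed point]\label{chart}
There is a $\GL(2)$-invariant open subset of $\tilde Z$ isomorphic to $T^*\mathbb A^8$. It contains a $\GL(2)$-fixed point $o$ such that the centre of $\GL(2)$ acts on $T_o\tilde Z$ with weights $\pm2,\pm3,\pm4$, of multiplicities $3,4,1$ for each sign.
\end{prop}

\begin{proof}
Write $\Hom(V,\g)=T^*W$, where $W=\g^2$ is the space of pairs $(x_1,x_2)$. By \cite{Ter}, the ring $\CC[W]^{\PGL(3)}$ is free, with generators in degrees $0$ and $6$, over the polynomial ring
\[
R=\CC\big[\tr x_1^2,\ \tr x_1x_2,\ \tr x_2^2,\ \tr x_1^3,\ \tr x_1^2x_2,\ \tr x_1x_2^2,\ \tr x_2^3,\ \tr x_1^2x_2^2\big].
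\]
Transposition fixes $R$ and changes the sign of the sextic $\delta=\det[x_1,x_2]$. So $\CC[W]^{\PGL(3)}=R\oplus R\delta$ and $\CC[W]^G=R$. Since $R\oplus R\delta$ is normal, $\Delta=\delta^2\in R$ is square-free.

Let $U=T^*\Spec R$. Pulling back covectors gives a $G$-equivariant map $W\times_{\Spec R}U\to\mu^{-1}(0)$, hence a morphism $U\to Z$. A non-simple pair has a one-dimensional subrepresentation or quotient, so it has $\delta=0$. Thus $G$ acts freely where $\delta\neq0$, and $U\to Z$ is a symplectic isomorphism over $\{\Delta\neq0\}$. In particular it is birational and crepant.

The function $\Delta$ has even order along every prime divisor of $Z$, because $X\to Z$ is \'etale in codimension one. It has order one along each component of $\{\Delta=0\}\subseteq U$. Such a component is therefore a crepant exceptional divisor over $Z$, so it defines the same valuation as $E$. On $\tilde Z$ we get $\operatorname{div}(\Delta)=E+D$, with $D$ effective and not containing $E$. As $D\sim-E$ is ample, $\tilde Z\setminus D$ is affine. The normal affine varieties $U$ and $\tilde Z\setminus D$ have the same function field and the same prime divisors, so they are isomorphic. We take for $o$ the zero covector at the origin. The weights are read off from the degrees of the generators of $R$.
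\end{proof}

\subsection{Poisson brackets of cubic invariants}

\begin{prop}[No fixed points]\label{no-fixed}
The group $\SP(V)$ has no fixed point in $\tilde Z$.
\end{prop}

\begin{proof}
Take the family $\tilde{\mathcal Z}\to\mathcal Z=\Spec\mathcal A$ of Theorem \ref{namikawa}, and put $A=\mathcal A/\lambda\mathcal A=\CC[Z]$. Consider the functions
\[
q(v)=\tr x_v^2\in A_2,\qquad c(v)=\tfrac13\tr x_v^3\in A_3.
\]

\emph{Step 1: the action on the family.}
We have $A_1=0$. The $q(v)$ span $A_2\cong\Sym^2V\cong\mathfrak{sp}(V)$, and they are the Hamiltonians of the $\SP(V)$-action. The Lie algebra $\mathcal A_2$ is a central extension of $A_2$ by $\CC\lambda$, so it splits, and this lifts $q$ to $\mathcal A_2$. The action of $\mathfrak{sp}(V)$ on the finite-dimensional spaces $\mathcal A_k$ integrates to an action of $\SP(V)$ on $\mathcal Z$ with moment map $q$. Since $\mathcal A_3=A_3$, the functions $c(v)$ lift as well.

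The morphism $\tilde{\mathcal Z}\to\mathcal Z$ is small and projective, so it is the relative $\Proj$ of the reflexive powers of a divisorial sheaf. This sheaf can be linearised because $\SP(V)$ is connected and simply connected. So the action lifts to $\tilde{\mathcal Z}$.

If a reductive subgroup $H\subseteq\SP(V)$ fixes $p\in\tilde Z$, then a local holomorphic section of $H$-fixed points passes through $p$. Indeed, local triviality gives a vector field $\partial$ near $p$ with $\partial\lambda=1$. Average it over a maximal compact subgroup of $H$ and take the integral curve through $p$.

\emph{Step 2: three identities.}
In $A$ we have $\{c(v),c(w)\}=\langle v,w\rangle P(v,w)$, where
\[
P(v,w)=\tr(x_v^2x_w^2)-\tfrac13q(v)q(w).
\]
Cayley--Hamilton gives $\tr x_v^4=\frac12q(v)^2$, so $P(v,v)=\frac16q(v)^2$. For the invariant operator $\Omega=\sum\epsilon_{ab}\,\partial_{v_a}\partial_{w_b}$ we find
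\[
\Omega^2\tr(x_v^2x_w^2)=2\sum\epsilon_{ac}\epsilon_{bd}\tr(x_ax_bx_cx_d)+2\sum\epsilon_{ac}\epsilon_{bd}\tr(x_ax_bx_dx_c)=0.
\]
Here the first sum changes sign under a cyclic permutation of the factors, and the second contains the factor $\mu(x)$.

We claim that $P$ has an equivariant lift to $\mathcal A_4$, symmetric and biquadratic in $(v,w)$, such that for some $\kappa\in\CC$
\begin{align}
\{c(v),c(w)\}&=\langle v,w\rangle P(v,w),\label{id1}\\
P(v,v)&=\tfrac16q(v)^2,\label{id2}\\
\Omega^2\big(P(v,w)+\tfrac13q(v)q(w)\big)&=\kappa\lambda^2.\label{id3}
\end{align}
Start with any symmetric equivariant lift. The kernel of $\mathcal A_4\to A_4$ is $\lambda\mathcal A_2\cong\Sym^2V\oplus\CC\lambda^2$. Up to scale, the only equivariant maps from $\Sym^3V\otimes\Sym^3V$ to these two summands are $\langle v,w\rangle^2vw$ and $\langle v,w\rangle^3$. The error in \eqref{id1} is skew in $(v,w)$, so it is a multiple of $\lambda^2\langle v,w\rangle^3$, and we absorb it into $P$. The error in \eqref{id2} is then an equivariant map from the irreducible module $\Sym^4V$ to $\lambda\mathcal A_2$, so it vanishes. Finally, the left side of \eqref{id3} is an invariant element of $\lambda\mathcal A_2$. This proves the claim.

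\emph{Step 3: $\kappa\neq0$.}
By Step 1, the point $o$ of Proposition \ref{chart} deforms to a $\GL(2)$-fixed point $z\in\mathcal Z_\lambda$ with $\lambda\neq0$ small. The fibre is smooth and symplectic at $z$, with the same tangent weights as at $o$. Write $v=(v',v'')\in V'\oplus V''$ in coordinates. By invariance, the value of $q(v)$ at $z$ is $t\,v'\cdot v''$ for some $t\in\CC$.

Suppose that $t=0$. The moment map vanishes at $z$, so the orbit of $z$ is isotropic. Now $\mathfrak{sp}(V)/\mathfrak{gl}(2)$ is a sum of two irreducible three-dimensional modules, of weights $2$ and $-2$. If both injected into $T_z\mathcal Z_\lambda$, they would fill the weight spaces $\pm2$, whose sum is symplectic. So $z$ is fixed by a parabolic subgroup, and hence by $\SP(V)$, as $\mathcal Z_\lambda$ is affine. But the centre of $\GL(2)$ is the maximal torus of a subgroup $\SL(2)\subseteq\SP(V)$, and it has the weight $3$ on $T_z\mathcal Z_\lambda$ without having the weight $1$. This is impossible, so $t\neq0$.

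Since the weights $\pm1$ do not occur, $d_zc(v)=d_zc(v')+d_zc(v'')$. Put $\alpha_1=v'\cdot w''$ and $\alpha_2=v''\cdot w'$, so that $\langle v,w\rangle=\alpha_1-\alpha_2$. By $\GL(2)$-invariance and skew-symmetry, the value of $\{c(v),c(w)\}$ at $z$ is $m(\alpha_1^3-\alpha_2^3)$ for some $m\in\CC$. So \eqref{id1} and \eqref{id2} give
\[
P(v,w)(z)=m(\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2),\qquad m=t^2/18.
\]
Direct differentiation gives
\[
\Omega^2\alpha_1^2=\Omega^2\alpha_2^2=12,\qquad\Omega^2(\alpha_1\alpha_2)=-8,\qquad\Omega^2\big((v'\cdot v'')(w'\cdot w'')\big)=-4.
\]
Evaluating \eqref{id3} at $z$, we obtain $\kappa\lambda^2=16m-\frac43t^2=-\frac49t^2\neq0$.

\emph{Step 4: conclusion.}
A fixed point of $\SP(V)$ in $\tilde Z$ would deform to a fixed point in some $\mathcal Z_\lambda$ with $\lambda\neq0$. There $q=0$ and $P=m'\langle v,w\rangle^2$ by invariance, and $m'\neq0$ by \eqref{id3}. By \eqref{id1}, the brackets of the functions $c(v)$ at this point give a non-zero invariant form on the irreducible $20$-dimensional module $\Sym^3V$. Such a form is non-degenerate. But a Poisson bracket on a $16$-dimensional variety has rank at most $16$ at every point.
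\end{proof}

\subsection{The resolution}

\begin{thm}[Symplectic resolution of the local model]\label{local-resolution}
The variety $\tilde Z$ is smooth. In other words, every point of $Z$ is good.
\end{thm}

\begin{proof}
Suppose not, and let $\Sigma$ be the normalisation of a component of $\tilde Z^{\rm sing}$. By \ref{S1} it is a symplectic variety, and $\SP(V)\times\CC^*$ acts on it. By Lemma \ref{sing-Z}, its image in $Z$ is a closed irreducible Poisson subvariety of $Z_{\rm diag}$.

The map $\Hom(V,\mathfrak h)/S_3\to Z$ is Poisson, because the gradient of an invariant function at a diagonal quadruple is diagonal. It is a closed immersion, because polarised power sums generate the $S_3$-invariants. So the normalisation $T$ of the image of $\Sigma$ is a point, $V^*$, or $\Hom(V,\mathfrak h)/S_3$. In each case $T=T_0/H$, where $T_0$ is a symplectic vector space and $H$ is a finite group without reflections.

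The map $\Sigma\to T$ is projective, surjective and Poisson, so the form on $\Sigma$ is generically non-degenerate on a general fibre. On an equivariant resolution of $\Sigma$ this form has weight two, so it is the differential of a holomorphic one-form. It therefore vanishes on the smooth projective fibres. Hence $\Sigma\to T$ is generically finite and preserves the symplectic forms.

Let $\Sigma\to T'\to T$ be its Stein factorisation. The top power of the form has no zeros on $\Sigma^{\rm reg}$, so $T'\to T$ is \'etale in codimension one and $\Sigma\to T'$ is crepant. Then $T'=T_0/H'$ for a subgroup $H'\subseteq H$. This variety is $\QQ$-factorial and terminal, so $\Sigma=T'$ by \ref{S3}. Thus $\Sigma\to Z$ is finite. Its fibre over the vertex is finite and non-empty, so it consists of fixed points of the connected group $\SP(V)$. This contradicts Proposition \ref{no-fixed}.
\end{proof}

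\section{Moduli spaces of Higgs bundles and their involutions}\label{sec-Higgs}

In this section and the next, $\M=\M_C(r,\xi)$, and $N\subseteq\M$ is the moduli space of semistable bundles with determinant $\xi$.

\subsection{Local structure}
Up to a smooth factor, $\M$ is \'etale locally a quiver variety; see \cite[\S10]{Sim} and \cite{Dav}. By \cite{BS}, it is therefore a symplectic variety whose smooth locus is the stable locus, and whose leaves are the connected strata of constant polystable type. The sums of two stable summands of ranks $r_1,r_2$ have codimension $4r_1r_2(g-1)-2$. So $\M$ is terminal unless $(g,r)=(2,2)$.

We need the local model at the trivial Higgs bundle together with its symmetries. Let $\tau(E,\phi)=(E^*,-\phi^t)$, and let $V=H^0(C,\omega_C)\oplus H^1(C,\OO_C)$ with its natural symplectic form.

\begin{prop}[Equivariant local model]\label{local-model}
The completion of $\M_C(r,\OO_C)$ at $(\OO_C^{\oplus r},0)$ is isomorphic to the completion at the origin of the Hamiltonian reduction of $V\otimes\mathfrak{sl}_r$ by $\PGL(r,\CC)$. The isomorphism is equivariant for $\Aut(C)$, acting on $V$, and for $\tau$, acting on $\mathfrak{sl}_r$ by $A\mapsto-A^t$.
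\end{prop}

\begin{proof}
We recall the construction of \cite[\S10]{Sim}. Deformations of the trivial Higgs bundle are governed by the differential graded Lie algebra $(\mathcal A^\bullet(C)\otimes\mathfrak{sl}_r,\bar\partial)$ of smooth forms, graded by total degree. The $\partial\bar\partial$-lemma gives quasi-isomorphisms
\[
(\mathcal A^\bullet(C)\otimes\mathfrak{sl}_r,\bar\partial)\longleftarrow(\ker\partial\otimes\mathfrak{sl}_r,\bar\partial)\longrightarrow(H^\bullet(C,\CC)\otimes\mathfrak{sl}_r,0).
\]
They induce equivalences of deformation groupoids, and the Maurer--Cartan equation on the right is the moment map equation. Taking $\SL(r,\CC)$-invariant functions gives the isomorphism of completed local rings. Both arrows commute with $\Aut(C)\times\Aut(\mathfrak{sl}_r)$, which gives the equivariance.
\end{proof}

\subsection{Fixed loci at stable points}

\begin{lem}[Dimensions of fixed loci]\label{fixed-dim}
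Let $\gamma$ be an automorphism of $\M$ fixing a stable point $(E,\phi)$, and let $F$ be the component of its fixed locus through this point.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $\gamma$ is tensoring by a non-trivial $\eta\in J[r]$, then $F$ has codimension at least four.
\item If $(g,r)=(2,3)$, $\xi=\OO_C$ and $\gamma=\iota$, then $F$ has codimension two.
\item If $C$ is hyperelliptic, $r=2$ and $\gamma=\sigma^*(-)\otimes L$ with $L\in J$, then $\sigma$ lifts to an involution of $\EEnd_0(E)$ preserving $\phi$. If it acts non-trivially on the fibres over exactly $k$ Weierstrass points, then $\dim F=2k-6$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent space is $\mathbb H^1$ of the complex $\EEnd_0(E)\to\EEnd_0(E)\otimes\omega_C$, whose other hypercohomology groups vanish. In (i), the isomorphism $E\cong E\otimes\eta$ acts on this complex by conjugation, with finite order. Locally it is a non-scalar matrix, so the non-invariant summand of $\EEnd_0(E)$ has rank $n\geq2$. By Riemann--Roch it contributes $n(2g-2)\geq4$ to $\dim\mathbb H^1$.

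In (ii) and (iii), the isomorphism between $(E,\phi)$ and its image lifts $\sigma$ to the bundle of Lie algebras $\EEnd_0(E)$. The lift is an involution by stability, using $\sigma^*L\cong L^{-1}$ in (iii). At a Weierstrass point $p$, the involution $\sigma$ acts on $\omega_C$ by $-1$. So the holomorphic Lefschetz formula gives
\[
\tr(\gamma\mid\mathbb H^1)=-\sum_p\tr\big(\sigma\mid\EEnd_0(E)_p\big).
\]
In (ii), each of the six involutions of $\mathfrak{sl}_3$ is outer and has trace $3-5=-2$. Thus $\gamma$ has trace $12$ on a space of dimension $16$. In (iii), the local traces are $-1$ at $k$ points and $3$ at the others. Thus $\gamma$ has trace $4k-6g-6$ on a space of dimension $6g-6$.
\end{proof}

\subsection{The Hitchin fibration}
Let $h\colon\M\to B=\bigoplus_{i=2}^rB_i$ be the Hitchin map, where $B_i=H^0(C,\omega_C^i)$. Scaling $\phi$ defines a $\CC^*$-action on $\M$, for which the symplectic form has weight one and $B_i$ has weight $i$. Let $\mathcal D\subseteq B$ be the locus where the spectral curve $S_b$ is singular. We use the following standard facts \cite{Hit,BNR,Fal}.
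\begin{enumerate}[label={\upshape(H\arabic*)}]
\item\label{H1} The map $h$ is projective and surjective, with connected Lagrangian fibres. In particular $\CC[\M]=\CC[B]$, so every automorphism of $\M$ acts on $B$.
\item\label{H2} Over $B\setminus\mathcal D$ the map $h$ is smooth. Its fibres are torsors in $\Pic(S_b)$ under the Prym varieties, and the Hamiltonian flows of functions on $B$ give all their translations. If $S_b$ is integral and singular, the fibre contains a rational curve, coming from the affine part of $\Pic(S_b)$.
\item\label{H3} The variety $N$ is unirational and $T^*N^s$ is open in $\M$. So $\M$ is unirational and $\Cl(\M)$ is finitely generated.
\item\label{H4} If $(g,r)\neq(2,2)$, the complement of $T^*N^s$ has codimension at least two \cite[Thm.~II.6]{Fal}. Then $\Cl(\M)=\Pic(N^s)=\ZZ$ by \cite{DN}. An ample class on $\M$ is non-zero, so $\M$ is $\QQ$-factorial and $\Pic(\M)\cong\ZZ$.
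\end{enumerate}

\section{Reflections of moduli spaces of Higgs bundles}\label{sec-reflections}

\subsection{Symplectic automorphisms}

\begin{lem}[Rigidity]\label{rigidity}
A connected algebraic family of symplectic automorphisms of $\M$ which act trivially on $B$ is constant.
\end{lem}

\begin{proof}
Such automorphisms commute with the Hamiltonian flows of \ref{H2}, so they act on a smooth fibre by translations. A translation is determined, up to finitely many choices, by the pull-back of an ample line bundle. Since $\Pic(\M)$ is countable, only countably many translations of the fibre occur. A connected family of them is therefore constant.
\end{proof}

\begin{prop}[Symplectic automorphisms are cotangent lifts]\label{equivariance}
Every symplectic automorphism $\gamma$ of $\M$ commutes with $\CC^*$, preserves $N$, and is determined by its restriction to $N$. If it has finite order, it has a fixed point.
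\end{prop}

\begin{proof}
The units on $\M^{\rm reg}$ are constant and its Picard group is finitely generated. So $H^1(\M^{\rm reg},\ZZ/p)=0$ for large primes $p$ by Kummer theory, and $H^1(\M^{\rm reg},\CC)=0$.

Let $e$ be the vector field generating the $\CC^*$-action. Then $\gamma_*e-e$ preserves the symplectic form, so it is the Hamiltonian vector field of a holomorphic function. This function is constant on the smooth fibres of $h$. As these are Lagrangian, $\gamma_*e-e$ is tangent to them. So the symplectic automorphisms $t^{-1}\gamma t\gamma^{-1}$, for $t\in\CC^*$, act trivially on $B$. They are trivial by Lemma \ref{rigidity}.

The projection $T^*N^s\to N^s$ is the limit as $t\to0$, and the Liouville form is the contraction of the symplectic form with $e$. So $\gamma$ preserves $N$ and is generically the cotangent lift of $\gamma|_N$. If $\gamma$ has finite order, it lifts to a resolution of $N$. This is smooth, projective and unirational, so $\gamma$ has a fixed point by the holomorphic Lefschetz formula.
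\end{proof}

\begin{lem}[Reflections on the Hitchin base]\label{base-reflection}
Let $\gamma$ be a reflection of $\M$ and $F$ a fixed component of codimension two. Then $F$ meets the stable locus, and $\gamma$ fixes a subspace of $T_0B$ of codimension at most one.
\end{lem}

\begin{proof}
The singular locus has codimension two only if $(g,r)=(2,2)$ and $d$ is even. In that case it is irreducible and meets $N\cong\PP^3$ in the Kummer quartic \cite{NR}. An automorphism fixing it pointwise is trivial on $N$, hence trivial. So $F$ meets the stable locus, where it is a symplectic submanifold. The fibres of $h|_F$ are isotropic, so $\dim h(F)\geq\frac12\dim F=\dim B-1$. Finally $h(F)$ is a closed cone fixed pointwise by $\gamma$.
\end{proof}

\begin{lem}[Isomorphisms over the base]\label{over-base}
Assume $(g,r)\neq(2,2)$. Every $\CC^*$-equivariant symplectic isomorphism $\psi\colon\M_C(r,\xi)\to\M_C(r,\xi')$ over $B$ is given by tensoring with a line bundle on $C$.
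\end{lem}

\begin{proof}
Since $\psi$ commutes with the Hamiltonian flows, over $b\notin\mathcal D$ it is given by tensoring with some $T_b\in\Pic(S_b)$. Take $b\in B_r\setminus\mathcal D$. Then $S_b\to C$ is a cyclic cover, totally ramified over the zeros of $b$, and $\mu_r\subseteq\CC^*$ acts on the fibres over $b$ through the covering group. So $T_b$ is $\mu_r$-invariant, and can be linearised.

Let $\chi_p$ be the character of $\mu_r$ on $T_b$ over a zero $p$ of $b$. The ratios $\chi_p/\chi_{p'}$ do not depend on the linearisation and are locally constant in $b$. As $\omega_C^r$ is very ample, the monodromy on the zeros is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. Exchanging $p$ and $p'$ while fixing a third zero shows that $\chi_p=\chi_{p'}$. We may then take all the $\chi_p$ trivial, so that $T_b$ is pulled back from $C$.

After tensoring, we may assume that $\xi'=\xi$ and that $\psi$ is the identity on one smooth fibre. By \ref{H4} it preserves an ample line bundle, so $b\mapsto T_b$ is a torsion section of the Prym fibration over $B\setminus\mathcal D$. It vanishes at one point, hence everywhere.
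\end{proof}

\subsection{Classification of reflections}

\begin{thm}[Reflections for $(g,r)\neq(2,2)$]\label{reflections}
Assume $(g,r)\neq(2,2)$, and take $\xi=\OO_C$ if $r\mid d$. If $\gamma$ is a reflection of $\M$, then $(g,r)$ is $(3,2)$ or $(2,3)$, the curve is hyperelliptic, $\xi=\OO_C$ and $\gamma=\iota$.
\end{thm}

\begin{proof}
By Proposition \ref{equivariance}, $\gamma$ acts on $B$ by a weighted homogeneous map. Its $i$-th component is a linear map $\gamma_i\in\GL(B_i)$ plus terms of degree at least two in the components of weight at most $i-2$. In particular $\gamma$ preserves $B_r$, and its differential at every point of $B_r$ is $\bigoplus\gamma_i$. By Lemma \ref{base-reflection}, the fixed space of $\bigoplus\gamma_i$ has codimension at most one. Since $\dim B_i\geq3$, any $\gamma_i$ which is a scalar is the identity.

The closed set over which $h$ is not smooth is preserved by $\gamma$. By \ref{H2} it lies in $\mathcal D$, and agrees with $\mathcal D$ on the open set of integral spectral curves. Now $\mathcal D\cap B_r$ is the cone over the dual variety of $C\subseteq\PP(B_r^*)$. Its general point $b$ has one double zero $p$ and otherwise simple zeros, so $S_b$ is integral. Thus $\gamma_r$ preserves the dual variety, and by biduality it induces an automorphism $u$ of $C$.

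\emph{Suppose that $u$ is trivial.} Then $\gamma_r$ is a scalar, so $\gamma$ fixes $b$. The only singularity of $S_b$ is $y^r+x^2=0$, over $p$. The map from $(B,b)$ to its versal deformation space has differential
\[
(a_i)\mapsto\sum_ia_i(p)\,y^{r-i}\in\CC[y]/(y^{r-1}),
\]
which is surjective. The discriminant of this versal deformation has multiplicity $r-1$ only at the origin. So near $b$, the points of multiplicity $r-1$ on $\mathcal D$ form a manifold with tangent space $\bigoplus_iH^0(\omega_C^i(-p))$. It follows that $\gamma_i$ preserves the hyperplane $H^0(\omega_C^i(-p))$ for general $p$. Its transpose fixes an irreducible non-degenerate curve in $\PP(B_i^*)$ pointwise, so $\gamma_i$ is a scalar.

Hence all the $\gamma_i$ are trivial. As $\gamma$ has finite order, it acts trivially on $B$. By Lemma \ref{over-base} it lies in $J[r]$, which contradicts Lemma \ref{fixed-dim}(i).

\emph{So $u$ is non-trivial.} Then $\gamma_r$ fixes a hyperplane of $B_r$ pointwise, and $\gamma_i=1$ for $i<r$. This hyperplane defines a $u$-invariant map from $C$ onto a non-degenerate curve in $\PP^n$, where $n=(2r-1)(g-1)-2$. The map has degree at least two and the image has degree at least $n$. Therefore $r(2g-2)\geq2n$, that is,
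\[
(r-1)(g-1)\leq2.
\]
So $(g,r)$ is $(3,2)$ or $(2,3)$, and equality holds. The map is then a double cover of a rational normal curve, so $C$ is hyperelliptic and $u=\sigma$.

Formula \eqref{iota} defines a symplectic isomorphism $\iota\colon\M\to\M_C(r,\sigma^*\xi^{-1})$, acting on $B_i$ by $(-1)^i\sigma^*$. In both cases it fixes a hyperplane of $B_r$ pointwise, and for $(g,r)=(2,3)$ it is trivial on $B_2$. As $r\leq3$, the action of $\gamma$ on $B$ is linear, so it agrees with that of $\iota$. By Lemma \ref{over-base}, $\gamma=\iota(-)\otimes L$ for a line bundle $L$.

If $(g,r)=(2,3)$, comparing degrees gives $3\deg L=2d$. So $\xi=\OO_C$ and $L\in J[3]$. Then $\gamma^2$ is tensoring by $L^2$, and $L$ is trivial by Lemma \ref{fixed-dim}(i).

If $(g,r)=(3,2)$, we use $E^*\cong E\otimes\xi^{-1}$ to write $\gamma=\sigma^*(-)\otimes M^{-2}$ with $M\in J$. At a stable point $(E,\phi)$ of a ten-dimensional fixed component, the bundle $E\otimes M$ is $\sigma$-equivariant. By Lemma \ref{fixed-dim}(iii), $\sigma$ has eigenvalues $1,-1$ at all eight Weierstrass points. So $\det(E\otimes M)=\xi\otimes M^2$, with the opposite linearisation, descends to $\PP^1$. Hence $d$ is even, $\xi=\OO_C$, and $M^2$ is trivial.
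\end{proof}

\subsection{Reflections in genus two and rank two}\label{sec22}
Let $(g,r)=(2,2)$. We first take $\xi=\OO_C$. Then $N\cong\PP^3$, and $N\cap\M^{\rm sing}$ is the Kummer quartic $\mathcal K=J/\pm1$ \cite{NR}. The group $J[2]$ permutes its sixteen nodes simply transitively.

\begin{lem}[Even degree]\label{reflections-even}
The reflections of $\M_C(2,\OO_C)$ are the elements of $\Gamma_\beta\setminus J[2]$, where $\beta$ runs through the bielliptic involutions, taken modulo $\sigma$. Moreover:
\begin{enumerate}[label={\upshape(\roman*)}]
\item The four reflections in $\Gamma_\beta$ act on $\PP^3$ as the four sign changes in suitable coordinates. The coordinate vertices do not lie on $\mathcal K$.
\item Each of these four reflections fixes four nodes, and each node is fixed by exactly one of them.
\item Two commuting reflections which belong to different $\beta$ have a common fixed node.
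\end{enumerate}
\end{lem}

\begin{proof}
A symplectic automorphism $\gamma$ preserves $(\PP^3,\mathcal K)$. Its restriction to $\mathcal K$ lifts to $J$, preserving $J[2]$ and the polarisation. By Torelli's theorem and Proposition \ref{equivariance}, $\gamma=u^*(-)\otimes\eta$ with $u\in\Aut(C)$ and $\eta\in J[2]$.

If $\gamma$ is a reflection, then $u$ fixes a plane in $B=\Sym^2H^0(\omega_C)$. So $u$ acts on $H^0(\omega_C)$ as $\pm1$ or with eigenvalues $1,-1$. In the first case $\gamma\in J[2]$, which Lemma \ref{fixed-dim}(i) excludes. Thus $u=\beta$ is bielliptic. The same lemma applied to $\gamma^2\in J[2]$ gives $\beta^*\eta=\eta$.

Point stabilisers in $\Aut(C)$ are cyclic, so $\beta$ permutes the Weierstrass points in three pairs. These pairs give the non-zero elements of $J[2]^\beta$. Hence $J[2]^\beta$ has order four and equals $(1+\beta^*)J[2]$. The four elements of $\Gamma_\beta\setminus J[2]$ are therefore conjugate under $J[2]$, and their fixed nodes are the four cosets of $J[2]^\beta$. This proves (ii).

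The tangent space of $N$ at the node $\OO_C^{\oplus2}$ is $\Sym^2H^1(\OO_C)$, where $\beta^*$ has eigenvalues $1,1,-1$. So the four elements are distinct commuting reflections of $\PP^3$, and can be simultaneously diagonalised. Their cotangent lifts are reflections of $\M$. The equation of $\mathcal K$ is even in each coordinate, so a vertex lying on $\mathcal K$ would be a node. It would be fixed by all four reflections, contradicting (ii). This proves (i).

For (iii), let $s,s'$ be commuting reflections belonging to $\beta,\beta'$. Then $s'$ acts on the four nodes fixed by $s$ as an affine involution, whose linear part is the action of $\beta'$ on $J[2]^\beta$. This action is non-trivial, as otherwise $\beta$ and $\beta'$ would exchange the same three pairs and agree modulo $\sigma$. An affine involution of $\mathbb F_2^2$ which is not a translation has a fixed point.
\end{proof}

Now let $d$ be odd. Then $N=\{\sum x_i^2=\sum\lambda_ix_i^2=0\}\subseteq\PP^5$, where the $\lambda_i$ are the six branch points of $C$. The $32$ automorphisms of $\M$ of the form $(-)\otimes\eta$ or $\sigma^*(-)\otimes L$ restrict to the group $\langle s_1,\dots,s_6\rangle\cong(\ZZ/2)^5$ of sign changes \cite{NR,DR}. The $\CC^*$-fixed points outside $N$ form a curve. They are the pairs $(L_1\oplus L_2,\phi)$ with $\deg L_1=\deg L_2+1$, where $\phi\colon L_1\to L_2\otimes\omega_C$ has a single zero \cite[\S7]{Hit0}.

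\begin{lem}[Odd degree]\label{reflections-odd}
The reflections of $\M$ are $s_1,\dots,s_6$.
\end{lem}

\begin{proof}
Each $s_i$ fixes a surface in $N$, so it is a reflection. Conversely, let $F$ be a four-dimensional fixed component of a reflection $\gamma$. It is $\CC^*$-invariant and its symplectic form has weight one. So its general point flows to a $\CC^*$-fixed component of dimension two, which must lie in $N$.

Since $\Pic(N)=\ZZ\cdot\OO(1)$, the automorphism $\gamma|_N$ is linear, and a surface in $N$ spans at least a hyperplane. So $\gamma$ fixes a hyperplane pointwise. The pencil of quadrics restricts injectively to this hyperplane, so $\gamma$ preserves each quadric and is a sign change. A sign change fixing a hyperplane is one of the $s_i$.
\end{proof}

\section{Proof of the main results}\label{sec-proofs}

We proceed in three steps:
\begin{itemize}
\item Theorem \ref{thmA} is deduced from the local model by moving along symplectic leaves.
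\item Theorem \ref{thmB} is deduced from the lists of reflections and the condition on stabilisers.
\item Automorphisms of $\M_C(r,d)$ are lifted to a product, which reduces Theorem \ref{thmC} to Theorem \ref{thmB}.
\end{itemize}
We use the \'etale cover given by the tensor product,
\begin{equation}\label{cover}
\M_C(r,\xi)\times T^*J\longrightarrow\M_C(r,d).
\end{equation}
It is Galois with group $J[r]$, and it is the pull-back of the cover $J\to\Pic^d(C)$, $\eta\mapsto\eta^r\otimes\xi$. The symplectic form pulls back to a product form.

\subsection{The resolution in rank three}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\M=\M_C(3,\OO_C)$ and $Y=\M/\langle\iota\rangle$. We must show that every point of $Y$ is good. For images of stable points this follows from Lemma \ref{fixed-dim}(ii) and Example \ref{commuting}.

The hyperelliptic involution acts on $V$ by $-1$. So in the model of Proposition \ref{local-model}, the involution $\iota=\sigma^*\circ\tau$ acts by transposition. The completion of $Y$ at the image of $(\OO_C^{\oplus3},0)$ is therefore that of $Z$ at its vertex, and this point is good by Theorem \ref{local-resolution}. Since $\sigma^*\eta^{-1}\cong\eta$ for $\eta\in J$, the action of $J[3]$ commutes with $\iota$. So the images of all the points $(\eta^{\oplus3},0)$, $\eta\in J[3]$, are good.

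The locus $\M^{\rm sing}$ is an image of $\M_C(2,0)$, so it is irreducible. By Lemma \ref{sing-Z} it is fixed pointwise by $\iota$ near $(\OO_C^{\oplus3},0)$, hence everywhere. Thus a local function $f$ and its average $(f+\iota^*f)/2$ have the same Hamiltonian vector field along each leaf in $\M^{\rm sing}$. So each such leaf maps into a single leaf of $Y$.

Apart from the points $(\eta^{\oplus3},0)$, there are three leaves in $\M^{\rm sing}$. They consist of the sums $F\oplus L$, $L_1\oplus L_2\oplus L_3$ and $L_1^{\oplus2}\oplus L_2$ of distinct stable Higgs bundles, with $F$ of rank two and the others of rank one. They are parametrised by dense open subsets of $\M_C(2,0)$, $(T^*J)^2$ and $T^*J$, so each has $(\OO_C^{\oplus3},0)$ in its closure. Their images are good by Remark \ref{good-local}.

Finally, $\iota$ acts trivially on $T^*J=\M_C(1,0)$. So \eqref{cover} induces an \'etale cover $Y\times T^*J\to\M_C(3,0)/\langle\iota\rangle$, and every point of the target is good as well.
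\end{proof}

\begin{rmk}[The ordinary blow-up]
In the examples of \cite{AC} it is enough to blow up the reduced singular locus itself. Our proof does not decide whether this is also true in Theorem \ref{thmA}.
\end{rmk}

\subsection{The classification for fixed determinant}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $\M=\M_C(r,\xi)$. Every element of $\Gamma$ has a fixed point by Proposition \ref{equivariance}. So if $\M/\Gamma$ has a symplectic resolution, then $\Gamma$ is generated by reflections, by Lemma \ref{stabilisers}.

\smallskip
\emph{The case $(g,r)\neq(2,2)$.}
The variety $\M$ is $\QQ$-factorial and terminal, so it has a symplectic resolution only if it is smooth. By Theorem \ref{reflections}, a non-trivial $\Gamma$ must be as in (ii) or (iii). The resolutions in these cases are given by \cite{AC} and Theorem \ref{thmA}.

\smallskip
\emph{The case $(g,r)=(2,2)$ with $d$ odd.}
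Here $\M$ is smooth. By Lemma \ref{reflections-odd}, we may assume that $\Gamma$ is generated by some of the $s_i$. At a point $x\in N$ at most three coordinates vanish. The stabiliser of $x$ in $(\ZZ/2)^5$ has as a basis the $s_i$ with $x_i=0$, and these are the reflections at $x$.

Suppose that there is a resolution and that $s_1,s_2,s_3\in\Gamma$. Then $s_1s_2s_3=s_4s_5s_6$ fixes the points of $N$ with $x_4=x_5=x_6=0$, so $s_4,s_5,s_6\in\Gamma$ by Lemma \ref{stabilisers}. This leaves the trivial group and the groups in (v).

Conversely, for these groups the stabiliser of each $x\in N$ is generated by reflections at $x$. The good locus of $\M/\Gamma$ is open and $\CC^*$-invariant, and every orbit has a limit as $t\to0$. By Example \ref{commuting}, it remains to check the $\CC^*$-fixed points $(L_1\oplus L_2,\phi)$. The group $J[2]$ acts freely on them, so a non-trivial stabiliser is generated by one involution $\sigma^*(-)\otimes L$. Its lift to $\EEnd_0(E)$ preserves $\phi$, so it acts non-trivially over every Weierstrass point where $\phi\neq0$. There are at least five such points, so the involution is a reflection at $(L_1\oplus L_2,\phi)$ by Lemma \ref{fixed-dim}(iii).

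\smallskip
\emph{The case $(g,r)=(2,2)$ with $\xi=\OO_C$.}
Let $\tilde\M\to\M$ be the blow-up of the reduced singular locus. It is a symplectic resolution, modelled over each node of $\mathcal K$ on $T^*\Lambda(V)\to\mathcal N_{\leq2}(V)$ \cite{KY,KL}. At the node $\OO_C^{\oplus2}$ this model is $\Aut(C)$-equivariant by Proposition \ref{local-model}. By \ref{S3}, the quotient $\M/\Gamma$ has a symplectic resolution if and only if $\tilde\M/\Gamma$ has one.

Assume that it does, and that $\Gamma$ is non-trivial. We claim that no node is fixed by two distinct reflections of $\Gamma$. Otherwise, after conjugating by $J[2]$, the node is $\OO_C^{\oplus2}$. Its stabiliser lies in $\Aut(C)/\langle\sigma\rangle\subseteq\PGL(H^0(\omega_C))$ and contains two distinct bielliptic involutions. Their product $\rho$ acts on $H^0(\omega_C)$ with eigenvalues $\zeta\neq\zeta^{-1}$, so it is not bielliptic. The $\zeta$-eigenspace $\ell\subseteq V$ is Lagrangian and meets $H^0(\omega_C)$ in a line. The stabiliser in $\Gamma$ of $\ell\in\Lambda(V)\subseteq\tilde\M$ preserves this line, so it is cyclic. By Lemma \ref{stabilisers} it is generated by reflections at $\ell$, and these are bielliptic involutions: a fixed fourfold in $\tilde\M$ is symplectic, so by \cite[Lemma~2.9]{Kal} its image in $\M$ is again a fourfold. The stabiliser thus has order at most two and cannot contain $\rho$. This contradiction proves the claim.

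Let $s\in\Gamma\cap\Gamma_\beta$ be a reflection, and let $x\notin\mathcal K$ be its isolated fixed point in $\PP^3$. Then $s$ acts on $T_x\M$ by $-1$, so it is central in $\Gamma_x$ and is not a reflection at $x$. By the claim and Lemma \ref{reflections-even}(iii), the reflections at $x$ are among the three other reflections of $\Gamma_\beta$. They generate a group containing $s$, so all three occur and $\Gamma_\beta\subseteq\Gamma$. By Lemma \ref{reflections-even}(ii), any further reflection would share a fixed node with a reflection of $\Gamma_\beta$. Hence $\Gamma=\Gamma_\beta$.

Conversely, we show that every point of $\tilde\M/\Gamma_\beta$ is good. As in odd degree, it is enough to verify the hypothesis of Example \ref{commuting} over the $\CC^*$-fixed points $x$ of $\M$. These are the points of $\PP^3$ and the sixteen points $(\theta\oplus\theta^{-1},\phi)$ with $\theta^2\cong\omega_C$ and $\phi$ nilpotent. For $x\in\PP^3$, the stabiliser is generated by the sign changes whose fixed plane contains $x$, and these are reflections of $\M$ at $x$. This settles the points outside $\mathcal K$. There are three other cases.
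\begin{itemize}
\item If $x$ is a smooth point of $\mathcal K$, then $\M$ is locally $\CC^4\times\CC^2/\pm1$. Linearising on the double cover, we may assume that the stabiliser acts on each factor. A sign change fixing $x$ acts non-trivially on $\CC^4$, the germ of $\M^{\rm sing}$. Being a reflection at $x$, it acts trivially on the second factor. So it is a reflection at every point of $\tilde\M$ over $x$.
\item If $x$ is a node, we may assume that $x=\OO_C^{\oplus2}$, with stabiliser $\langle\beta^*\rangle$. The eigenspaces $V^\pm$ of $\beta^*$ are symplectic planes. So its fixed locus in the threefold $\Lambda(V)$ is the divisor $\PP(V^+)\times\PP(V^-)$, and it is a reflection at each of these points.
\item If $x=(\theta\oplus\theta^{-1},\phi)$, its stabiliser has order at most two, since $J[2]$ permutes these points freely. The point lies on a Hitchin section, so $T_x\M\cong B\oplus B^*$ equivariantly. A bielliptic involution acts on $B$ with eigenvalues $1,1,-1$, so a non-trivial element of the stabiliser is a reflection at $x$.\qedhere
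\end{itemize}
\end{proof}

All the resolutions in Theorem \ref{thmB} were obtained by blowing up intrinsically defined ideals. So the normaliser of $\Gamma$ acts on them.

\subsection{The classification for varying determinant}

\begin{lem}[Lifting to the product]\label{product}
Every symplectic automorphism of $\M_C(r,d)$ lifts along \eqref{cover}. Each lift is the product of a symplectic automorphism of $\M_C(r,\xi)$ and a symplectic automorphism of $T^*J$ which permutes the fibres over $J$.
\end{lem}

\begin{proof}
The fibres of $\det\colon\M_C(r,d)\to\Pic^d(C)$ are unirational, so the automorphism permutes them. The induced automorphism of $\Pic^d(C)$ lifts along $\eta\mapsto\eta^r\otimes\xi$, which gives a lift $\tilde\gamma$ along \eqref{cover}. It permutes the fibres $\M_C(r,\xi)\times H^0(\omega_C)$ over $J$ and respects their null foliations, whose leaves are the copies of $H^0(\omega_C)$.

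The first component of $\tilde\gamma$ is therefore a family of symplectic automorphisms of $\M_C(r,\xi)$ parametrised by $J$. Their action on $B$ is constant, since $J$ is projective and $B$ is affine. So the family is constant by Lemma \ref{rigidity}. Thus $\tilde\gamma$ preserves the tangent distribution of the factor $T^*J$, and hence also its symplectic orthogonal.
\end{proof}

Let $\Gamma$ be a finite group of symplectic automorphisms of $\M_C(r,d)$, and let $\tilde\Gamma$ be the finite group of all lifts of its elements. It acts on $J$. Let $\Gamma_1$ and $\Gamma_2$ be the normal subgroups of $\tilde\Gamma$ which act only on $\M_C(r,\xi)$ and only on $T^*J$, respectively.

\begin{thm}[Finite quotients of $\M_C(r,d)$]\label{GL-criterion}
The quotient $\M_C(r,d)/\Gamma$ admits a symplectic resolution if and only if $\Gamma_1$ is one of the groups in Theorem \ref{thmB}, the variety $J/\Gamma_2$ is smooth, and $\tilde\Gamma/(\Gamma_1\times\Gamma_2)$ acts freely on $J/\Gamma_2$.
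\end{thm}

\begin{proof}
Each element of $\tilde\Gamma$ acts on $T^*J$ by a cotangent lift followed by translation by a holomorphic one-form. The finite group $\tilde\Gamma$ preserves some section of $T^*J\to J$. Taking it as the zero section, we may assume that $\tilde\Gamma$ acts by cotangent lifts.

An element of $\Gamma_2$ normalises the covering group $J[r]$, which acts faithfully on both factors. So its linear part is trivial on $J[r]$, and has order at most two by Minkowski's lemma. The stabilisers in $\Gamma_2$ are therefore elementary abelian $2$-groups. By Lemma \ref{stabilisers}, Example \ref{commuting} and the Chevalley--Shephard--Todd theorem, $T^*J/\Gamma_2$ has a symplectic resolution if and only if $J/\Gamma_2$ is smooth. In that case the symbolic blow-up is one.

Suppose that $\M_C(r,d)/\Gamma$ has a symplectic resolution. A reflection of the product lies in $\Gamma_1$ or $\Gamma_2$. So by Lemma \ref{stabilisers}, the group $\tilde\Gamma/(\Gamma_1\times\Gamma_2)$ acts freely on
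\[
\big(\M_C(r,\xi)/\Gamma_1\big)\times\big(T^*J/\Gamma_2\big).
\]
Each of its elements has a fixed point on the first factor, so it acts freely on $J/\Gamma_2$. The resolution pulls back to this product. By generic smoothness and adjunction, it restricts to crepant resolutions of the general fibres of both projections. This gives the three conditions.

Conversely, under these conditions $\tilde\Gamma/(\Gamma_1\times\Gamma_2)$ acts freely on the product of the resolutions constructed for the two factors. The quotient is a symplectic resolution of $\M_C(r,d)/\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{GL-criterion}, the triple $(C,r,d)$ must appear in Theorem \ref{thmB}. For $\gcd(r,d)>1$ this leaves the three cases in the statement. In each of them we may take $d=0$. For $(g,r)=(2,2)$ the trivial group works. For $(3,2)$ and $(2,3)$ the group $\langle\iota\rangle$ works, by \cite{AC} and Theorem \ref{thmA}.
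\end{proof}

\end{document}
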